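\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{rmk}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\Cc}{\mathcal{C}}

\title[Higher-rank graphs from skeletons]{A short construction of a higher-rank graph from its skeleton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Hazlewood, Raeburn, Sims and Webster realises the $k$-graph with a prescribed skeleton
and prescribed commuting squares as a category of labelled grids. Its proof rests on the fact that
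each path in the skeleton extends to exactly one such grid. We give a formula for this extension in
terms of $k$ commuting shift maps on the paths of the skeleton. This leads to short, self-contained
proofs of the existence and uniqueness of the $k$-graph, and of its description as a quotient of
the path category.
\end{abstract}

\maketitle

\section{Introduction}

The higher-rank graphs, or $k$-graphs, of Kumjian and Pask \cite{KP} are categories whose morphisms
have degrees in $\NN^k$ and factorise uniquely according to degree. In practice one specifies a
$k$-graph by much less: a directed graph $E$ with edges of $k$ colours, and a collection $\Cc$ of
squares which says how to reverse the order of the colours in a two-coloured path of length two.
Fowler and Sims \cite[Theorems~2.1 and~2.2]{FS} showed that such data determine a $k$-graph exactly
when they satisfy an associativity condition on three-coloured paths of length three.

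The two main theorems of Hazlewood, Raeburn, Sims and Webster \cite[Theorems~4.4 and~4.5]{HRSW}
identify this $k$-graph. Its morphisms are the rectangular grids labelled by $E$ in which every
unit square comes from $\Cc$. The difficulty lies in showing that a path in $E$, laid along a
staircase between opposite corners of a grid, extends uniquely to such a labelling. In
\cite[Proposition~4.7]{HRSW} the grid is enlarged one layer at a time. Each enlargement is glued
together from smaller grids, there are three cases according to the number of colours present, and
a separate lemma about cubes is used to match the pieces on their overlaps. Robertson and Steger
had outlined a similar induction for systems of $\{0,1\}$-matrices \cite[Section~1]{RS}. Another
route, taken for finite graphs by Larsen and Vdovina \cite{LaV}, is to form a quotient of the path
category and establish the factorisation property by sorting colours. To recover the theorems of
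\cite{HRSW} by that route, one must still identify the equivalence classes with grids.

Here we write the labelling down. Given a path $x$, use the squares to move its first edge of
colour $c_i$ to the front. The result consists of an edge $H_ix$ followed by a path $T_ix$. We show
that the maps $T_i$ commute, and that the edge of the grid at position $n$ in direction $i$ carries
the label
\[
    H_i\,T_1^{n_1}\cdots T_k^{n_k}\,x.
\]
Every edge receives one label, so there is nothing to glue, and we need no normal forms, confluence
arguments or presentations of symmetric groups. The only computation is Lemma~\ref{lem:commute}, an
induction whose inductive step is one application of the associativity condition.

The operation of moving a letter to the front and removing it is borrowed from elsewhere. It gives
the face maps in the homology of set-theoretic solutions of the Yang--Baxter equation, introduced
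by Carter, Elhamdadi and Saito \cite{CES} using labelled unit cubes and developed by Lebed
\cite{L}. The relation $T_iT_j=T_jT_i$ is a coloured analogue of the pre-cubical identities for
those maps (see \cite[Section~3]{LeV}). Our contribution is to use these maps in place of the
gluing argument of \cite{HRSW}. The definitions, and the idea of composing grids by concatenating
staircases, are those of \cite{HRSW} and \cite{RS}. We assume no result from any of these papers.

Sections~\ref{sec:background} and~\ref{sec:coloured} set out the definitions. In
Section~\ref{sec:main} we prove both main theorems of \cite{HRSW} in their original generality, and
deduce the quotient description of \cite[Proposition~5.2]{HRSW}. We do not revisit the results of
that paper on infinite paths and $C^*$-algebras.

\section{Background}\label{sec:background}

We write $e_1,\dots,e_k$ for the generators of $\NN^k$, which we order coordinatewise.

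A \emph{graph} $E$ has a countable vertex set $E^0$, a countable edge set $E^1$, and range and
source maps $r,s:E^1\to E^0$. A \emph{path} of length $|x|=N\ge1$ is a word $x=x_1\dots x_N$ in the
edges with $s(x_l)=r(x_{l+1})$ for $l<N$; its range is $r(x_1)$ and its source is $s(x_N)$. The
vertices are the paths of length $0$. Under concatenation the paths form a countable category
$E^*$, whose identities are the vertices.

A \emph{$k$-graph} is a countable category $\Gamma$ with a functor $d:\Gamma\to\NN^k$ having the
\emph{factorisation property}: if $d(\gamma)=m+n$, then $\gamma=\alpha\beta$ for exactly one pair
$\alpha,\beta$ with $d(\alpha)=m$ and $d(\beta)=n$. We put $\Gamma^m:=d^{-1}(m)$. The elements of
$\Gamma^0$ are the identity morphisms, and we identify them with the objects. For $p\le q\le
d(\gamma)$, the \emph{segment} $\gamma(p,q)$ is the middle term in the factorisation of $\gamma$
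into terms of degrees $p$, $q-p$ and $d(\gamma)-q$. An isomorphism of $k$-graphs is a
degree-preserving isomorphism of categories.

\section{Coloured graphs, squares and grids}\label{sec:coloured}

A \emph{$k$-coloured graph} is a graph $E$ in which each edge $f$ has a colour
$c(f)\in\{c_1,\dots,c_k\}$. The \emph{colouring} of a path $x$ is the word $c(x_1)\dots c(x_N)$.
The \emph{degree} of this word, or of $x$, is the vector $d(x)\in\NN^k$ whose $i$th entry counts
the occurrences of $c_i$. A \emph{coloured-graph morphism} takes vertices to vertices and edges to
edges, and preserves range, source and colour.

For $m\in\NN^k$, the \emph{grid} $E_{k,m}$ has vertex set $\{n\in\NN^k:n\le m\}$. Whenever
$n+e_i\le m$, it has one edge of colour $c_i$ with range $n$ and source $n+e_i$, denoted by the
formal symbol $n+v_i$. For a coloured-graph morphism $\lambda:E_{k,m}\to E$ we put $d(\lambda):=m$,
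$r(\lambda):=\lambda(0)$ and $s(\lambda):=\lambda(m)$. For $p\le q\le m$, the translated
restriction $\lambda|^*_{[p,q]}:E_{k,q-p}\to E$ is given by
\[
    \lambda|^*_{[p,q]}(n)=\lambda(p+n)\quad\text{and}\quad
    \lambda|^*_{[p,q]}(n+v_i)=\lambda((p+n)+v_i).
\]

A \emph{square} in $E$ is a coloured-graph morphism $\phi:E_{k,e_i+e_j}\to E$ with $i\ne j$. It is
determined by its two \emph{sides}, the paths $\phi(0+v_i)\phi(e_i+v_j)$ and
$\phi(0+v_j)\phi(e_j+v_i)$. A collection $\Cc$ of squares is \emph{complete} if every path $fg$
made of two edges of different colours is a side of exactly one member of $\Cc$. We then write
$fg\sim g'f'$, where $g'f'$ is the other side. Thus $\sim$ is symmetric, $c(f')=c(f)$ and
$c(g')=c(g)$. Replacing two consecutive edges $fg$ of a path by $g'f'$ is called a \emph{flip}.
Flips preserve range, source and degree.

A complete collection $\Cc$ is \emph{associative} if, whenever $fgh$ is a path made of three edges
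of different colours and
\begin{align}
    fg&\sim g^1f^1, & f^1h&\sim h^1f^2, & g^1h^1&\sim h^2g^2, \label{eq:upper}\\
    gh&\sim h_1g_1, & fh_1&\sim h_2f_1, & f_1g_1&\sim g_2f_2, \label{eq:lower}
\end{align}
we have $h^2g^2f^2=h_2g_2f_2$ in $E^*$.

Let $\Cc$ be complete. A coloured-graph morphism $\lambda:E_{k,m}\to E$ is \emph{$\Cc$-compatible}
if each of the squares $\lambda|^*_{[n,n+e_i+e_j]}$ lies in $\Cc$. Equivalently,
\begin{equation}\label{eq:compatible}
    \lambda(n+v_i)\,\lambda((n+e_i)+v_j)\sim\lambda(n+v_j)\,\lambda((n+e_j)+v_i)
\end{equation}
whenever $i\ne j$ and $n+e_i+e_j\le m$. This property passes to every $\lambda|^*_{[p,q]}$.

A path $x$ \emph{traverses} $\lambda$ if $d(x)=d(\lambda)$, $r(x)=r(\lambda)$, and
\[
    x_l=\lambda\big(d(x_1\dots x_{l-1})+v_i\big)\quad\text{whenever $1\le l\le|x|$ and $c(x_l)=c_i$.}
\]
In that case we also have $s(x)=s(\lambda)$.

\begin{rmk}\label{rmk:traverse}
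We record three consequences of the definitions for a $\Cc$-compatible morphism
$\lambda:E_{k,m}\to E$.
\begin{enumerate}
\item For each word $w$ of degree $m$ in the colours, exactly one path with colouring $w$ traverses
    $\lambda$. It is the image of the path in $E_{k,m}$ with range $0$ and colouring $w$.
\item A path $xy$ of degree $m$ traverses $\lambda$ if and only if $x$ traverses
    $\lambda|^*_{[0,d(x)]}$ and $y$ traverses $\lambda|^*_{[d(x),m]}$.
\item Flipping a path which traverses $\lambda$ gives another such path, because the flip replaces
    the left-hand side of an instance of~\eqref{eq:compatible} by its right-hand side.
\end{enumerate}
\end{rmk}

\section{From commuting shifts to \texorpdfstring{$k$}{k}-graphs}\label{sec:main}

Throughout this section, $E$ is a $k$-coloured graph and $\Cc$ is a complete and associative
collection of squares in $E$. To state the theorems we need to pass from $k$-graphs to coloured
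graphs and back.

\begin{defn}\label{dfn:skeleton}
The \emph{skeleton} $E_\Gamma$ of a $k$-graph $\Gamma$ has vertex set $\Gamma^0$, and its edges of
colour $c_i$ are the elements of $\Gamma^{e_i}$, with range and source as in $\Gamma$. Each
$\gamma\in\Gamma$ gives a coloured-graph morphism $\phi_\gamma:E_{k,d(\gamma)}\to E_\Gamma$ with
\[
    \phi_\gamma(n)=\gamma(n,n)\quad\text{and}\quad\phi_\gamma(n+v_i)=\gamma(n,n+e_i).
\]
We write $\Cc_\Gamma$ for the collection of squares $\phi_\gamma$ with $d(\gamma)=e_i+e_j$ and
$i\ne j$.
\end{defn}

\begin{notation}
We denote by $\Lambda=\Lambda_{(E,\Cc)}$ the set of all $\Cc$-compatible coloured-graph morphisms
$E_{k,m}\to E$, where $m$ ranges over $\NN^k$. It carries the maps $d$, $r$ and $s$ of
Section~\ref{sec:coloured}, and we put $\Lambda^m:=d^{-1}(m)$.
\end{notation}

The first theorem concerns existence, and the second uniqueness.

\begin{theorem}[{\cite[Theorem~4.4]{HRSW}}]\label{thm:existence}
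For $\mu\in\Lambda^m$ and $\nu\in\Lambda^n$ with $s(\mu)=r(\nu)$, exactly one element $\mu\nu$ of
$\Lambda^{m+n}$ satisfies
\[
    (\mu\nu)|^*_{[0,m]}=\mu\quad\text{and}\quad(\mu\nu)|^*_{[m,m+n]}=\nu.
\]
This composition makes $\Lambda$ a $k$-graph. Let $\rho$ send a vertex $v$ of $E$ to the element of
$\Lambda^0$ with $0\mapsto v$, and an edge $f$ of colour $c_i$ to the element of $\Lambda^{e_i}$
with $0+v_i\mapsto f$. Then $\rho:E\to E_\Lambda$ is an isomorphism of coloured graphs, and
$\rho\circ\phi\in\Cc_\Lambda$ for every $\phi\in\Cc$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~4.5]{HRSW}}]\label{thm:uniqueness}
Let $\Gamma$ be a $k$-graph, and let $\psi:E_\Gamma\to E$ be an isomorphism of coloured graphs with
$\psi\circ\phi\in\Cc$ for every $\phi\in\Cc_\Gamma$. Then $\theta_\gamma:=\psi\circ\phi_\gamma$ is
$\Cc$-compatible for every $\gamma\in\Gamma$, and $\theta:\gamma\mapsto\theta_\gamma$ is an
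isomorphism of $\Gamma$ onto $\Lambda$.
\end{theorem}

Both proofs use the following maps.

\begin{defn}\label{dfn:HT}
Let $x$ be a path with $d(x)\ge e_i$. Flip the first edge of colour $c_i$ in $x$ with its left-hand
neighbour, and repeat until the path begins with an edge of colour $c_i$; if $x$ already begins
with one, do nothing. Write the resulting path as $(H_ix)(T_ix)$, where the \emph{head} $H_ix$ is
an edge of colour $c_i$ and the \emph{tail} $T_ix$ is a path of degree $d(x)-e_i$.
\end{defn}

So if $x=fy$ with $f\in E^1$, then
\begin{align}
    H_ix&=f, & T_ix&=y && \text{if $c(f)=c_i$;}\label{eq:same}\\
    H_ix&=g', & T_ix&=f'(T_iy) && \text{if $c(f)\ne c_i$ and $f(H_iy)\sim g'f'$.}\label{eq:different}
\end{align}

\begin{lemma}\label{lem:commute}
Suppose that $i\ne j$ and that $x$ is a path with $d(x)\ge e_i+e_j$. Then
\[
    T_jT_ix=T_iT_jx\quad\text{and}\quad(H_ix)(H_jT_ix)\sim(H_jx)(H_iT_jx).
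\]
\end{lemma}
\begin{proof}
We use induction on $|x|$. Write $x=fy$ with $f\in E^1$.

First suppose that $c(f)\in\{c_i,c_j\}$, as must happen when $|x|=2$. By symmetry we may take
$c(f)=c_i$, so that $H_ix=f$ and $T_ix=y$. Let $f(H_jy)\sim h'f'$. Then $H_jx=h'$ and
$T_jx=f'(T_jy)$ by~\eqref{eq:different}. Since $c(f')=c_i$, we obtain $H_iT_jx=f'$ and
$T_iT_jx=T_jy=T_jT_ix$. The second assertion is the relation $f(H_jy)\sim h'f'$.

Now suppose that $c(f)\notin\{c_i,c_j\}$. Then $d(y)\ge e_i+e_j$, and we put
\[
    g:=H_iy,\qquad h:=H_jT_iy,\qquad h_1:=H_jy,\qquad g_1:=H_iT_jy.
\]
By the inductive hypothesis, $gh\sim h_1g_1$, and $T_jT_iy$ and $T_iT_jy$ are the same path $z$.
The edges of the path $fgh$ have three different colours, so we can use the notation
of~\eqref{eq:upper} and~\eqref{eq:lower}. Two applications of~\eqref{eq:different} give each of the
rows
\begin{align*}
    H_ix&=g^1, & T_ix&=f^1(T_iy), & H_jT_ix&=h^1, & T_jT_ix&=f^2z,\\
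    H_jx&=h_2, & T_jx&=f_1(T_jy), & H_iT_jx&=g_2, & T_iT_jx&=f_2z.
\end{align*}
Associativity says that $f^2=f_2$ and $g^1h^1\sim h^2g^2=h_2g_2$, which are the two assertions.
\end{proof}

For $n\le d(x)$, put $T^nx:=T_1^{n_1}\cdots T_k^{n_k}x$. This is a path of degree $d(x)-n$. By the
lemma the order of the factors is immaterial; in particular, $T_iT^nx=T^{n+e_i}x$ whenever
$n+e_i\le d(x)$. We can now prove an explicit form of \cite[Proposition~4.7]{HRSW}.

\begin{prop}\label{prp:grid}
Each $x\in E^*$ traverses exactly one element $\lambda_x$ of $\Lambda$. It is given on
$E_{k,d(x)}$ by
\begin{equation}\label{eq:formula}
    \lambda_x(n)=r(T^nx)\quad\text{and}\quad\lambda_x(n+v_i)=H_iT^nx.
\end{equation}
\end{prop}
\begin{proof}
The edge $H_iT^nx$ has colour $c_i$, range $r(T^nx)$ and source $r(T_iT^nx)=r(T^{n+e_i}x)$,
so~\eqref{eq:formula} defines a coloured-graph morphism. Condition~\eqref{eq:compatible} is the
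second assertion of Lemma~\ref{lem:commute} for the path $T^nx$, so $\lambda_x\in\Lambda$. If
$n=d(x_1\dots x_{l-1})$ and $c(x_l)=c_i$, then repeated use of~\eqref{eq:same} gives
$T^nx=x_l\dots x_{|x|}$ and $H_iT^nx=x_l$. Hence $x$ traverses $\lambda_x$.

Conversely, suppose that $x$ traverses $\lambda\in\Lambda^m$. If $e_i\le m$, then $(H_ix)(T_ix)$ is
obtained from $x$ by flips, so it too traverses $\lambda$. Therefore
\begin{equation}\label{eq:step}
    H_ix=\lambda(0+v_i)\quad\text{and}\quad T_ix\text{ traverses }\lambda|^*_{[e_i,m]}.
\end{equation}
Iterating the second statement shows that $T^nx$ traverses $\lambda|^*_{[n,m]}$ for every $n\le m$,
and so $r(T^nx)=\lambda(n)$. The first statement, applied to $T^nx$ and $\lambda|^*_{[n,m]}$, gives
$H_iT^nx=\lambda(n+v_i)$ whenever $n+e_i\le m$. Thus $\lambda=\lambda_x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Choose paths $x$ and $y$ which traverse $\mu$ and $\nu$, and let $\lambda\in\Lambda^{m+n}$. By
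Proposition~\ref{prp:grid}, the restrictions $\lambda|^*_{[0,m]}$ and $\lambda|^*_{[m,m+n]}$ are
$\mu$ and $\nu$ if and only if they are traversed by $x$ and $y$. By Remark~\ref{rmk:traverse}(2)
this happens if and only if $xy$ traverses $\lambda$, that is, if and only if
$\lambda=\lambda_{xy}$. This proves the first statement, and shows that
\begin{equation}\label{eq:product}
    \lambda_x\lambda_y=\lambda_{xy}\quad\text{whenever $s(x)=r(y)$.}
\end{equation}

The map $x\mapsto\lambda_x$ is onto by Remark~\ref{rmk:traverse}(1), and it preserves $r$, $s$ and
$d$. So by~\eqref{eq:product}, $\Lambda$ inherits from $E^*$ the structure of a countable category,
with identities $\lambda_v$ for $v\in E^0$, on which $d$ is a functor. For
$\lambda\in\Lambda^{m+n}$, the equation $\lambda=\mu\nu$ with $d(\mu)=m$ means exactly that
$\mu=\lambda|^*_{[0,m]}$ and $\nu=\lambda|^*_{[m,m+n]}$. These two restrictions are composable
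elements of $\Lambda$, so the factorisation property holds, and the segments of $\lambda$ are
$\lambda(p,q)=\lambda|^*_{[p,q]}$.

The grid $E_{k,0}$ is a single vertex, and $E_{k,e_i}$ is a single edge joining two vertices.
Neither contains a square, so $\rho$ is bijective on vertices and on the edges of each colour, and
it preserves range and source. The formula for segments shows that $\phi_\lambda=\rho\circ\lambda$
for all $\lambda\in\Lambda$. Each square in $\Cc$ is itself an element of some
$\Lambda^{e_i+e_j}$, so its composite with $\rho$ lies in $\Cc_\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniqueness}]
Uniqueness of factorisations in $\Gamma$ gives $(\gamma(p,q))(a,b)=\gamma(p+a,p+b)$ for
$a\le b\le q-p$, and hence
\[
    \theta_\gamma|^*_{[p,q]}=\theta_{\gamma(p,q)}\quad\text{for $p\le q\le d(\gamma)$.}
\]
When $q=p+e_i+e_j$ with $i\ne j$, the right-hand side lies in $\Cc$ by hypothesis, so
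$\theta_\gamma\in\Lambda$. The same equation shows that $\theta_{\alpha\beta}$ restricts to
$\theta_\alpha$ and $\theta_\beta$, so $\theta_{\alpha\beta}=\theta_\alpha\theta_\beta$. Since
$\theta_v=\lambda_{\psi(v)}$ for $v\in\Gamma^0$, we see that $\theta$ is a degree-preserving
functor which is bijective in degree $0$.

Fix $m\ne0$ and a word $w$ of degree $m$ in the colours, and let $P$ be the set of paths in $E$
with colouring $w$. Let $t:\Lambda^m\to P$ send $\lambda$ to the path in $P$ which traverses it.
Proposition~\ref{prp:grid} says that $t$ is a bijection. Each $\gamma\in\Gamma^m$ is the product of
exactly one path $\gamma_1\dots\gamma_N$ in $E_\Gamma$ with colouring $w$, and
$t(\theta_\gamma)=\psi(\gamma_1)\dots\psi(\gamma_N)$. As $\psi$ is an isomorphism,
$t\circ\theta:\Gamma^m\to P$ is also a bijection. Hence $\theta$ maps $\Gamma^m$ bijectively onto
$\Lambda^m$.
\end{proof}

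The same maps give the presentation of $\Lambda$ by generators and relations found in
\cite[Proposition~4.3]{PQR} and \cite[Proposition~5.2]{HRSW}. Write $x\approx y$ if a finite
sequence of flips, possibly empty, turns $x$ into $y$. This is an equivalence relation on $E^*$
which respects concatenation.

\begin{cor}
For $x,y\in E^*$ we have $x\approx y$ if and only if $\lambda_x=\lambda_y$. Consequently
$E^*/{\approx}$ is a $k$-graph, and $[x]\mapsto\lambda_x$ is an isomorphism of it onto $\Lambda$.
\end{cor}
\begin{proof}
If $x\approx y$, then $\lambda_x=\lambda_y$ by Remark~\ref{rmk:traverse}(3). For the converse we
use induction on the common length of $x$ and $y$, the case of vertices being trivial. Suppose that
$x$ and $y$ traverse $\lambda$, and let $c_i$ be the colour of $y_1$. By~\eqref{eq:step}, we have
$H_ix=H_iy$, and $T_ix$ and $T_iy$ traverse the same element of $\Lambda$. So $T_ix\approx T_iy$,
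and
\[
    x\approx(H_ix)(T_ix)\approx(H_iy)(T_iy)=y.
\]
The last statement follows from~\eqref{eq:product} and the surjectivity of $x\mapsto\lambda_x$.
\end{proof}

\begin{example}
Let $x=fgh$ have colouring $c_1c_2c_3$. In the notation of~\eqref{eq:upper} and~\eqref{eq:lower},
its heads are $H_1x=f$, $H_2x=g^1$ and $H_3x=h_2$, and its tails are $T_1x=gh$, $T_2x=f^1h$ and
$T_3x=f_1g_1$. Continuing, we find that
\[
    H_3T_2x=h^1,\qquad T_3T_2x=f^2,\qquad H_2T_3x=g_2,\qquad T_2T_3x=f_2.
\]
These calculations use only completeness. For $i=2$ and $j=3$, the conclusion of
Lemma~\ref{lem:commute} reads $f^2=f_2$ and $g^1h^1\sim h_2g_2$. The same applies to any three
distinct colours, so for a complete collection of squares the conclusion of the lemma is equivalent
to associativity.
\end{example}

\begin{thebibliography}{9}

\bibitem{CES} J.\,S. Carter, M. Elhamdadi and M. Saito, \emph{Homology theory for the set-theoretic
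Yang--Baxter equation and knot invariants from generalizations of quandles}, Fund. Math.
\textbf{184} (2004), 31--54.

\bibitem{FS} N.\,J. Fowler and A. Sims, \emph{Product systems over right-angled Artin semigroups},
Trans. Amer. Math. Soc. \textbf{354} (2002), 1487--1509.

\bibitem{HRSW} R. Hazlewood, I. Raeburn, A. Sims and S.\,B.\,G. Webster, \emph{On some fundamental
results about higher-rank graphs and their $C^*$-algebras}, arXiv:1110.2269.

\bibitem{KP} A. Kumjian and D. Pask, \emph{Higher rank graph $C^*$-algebras}, New York J. Math.
\textbf{6} (2000), 1--20.

\bibitem{LaV} N.\,S. Larsen and A. Vdovina, \emph{Higher dimensional digraphs from cube complexes
and their spectral theory}, arXiv:2111.09120.

\bibitem{L} V. Lebed, \emph{Homologies of algebraic structures via braidings and quantum shuffles},
J. Algebra \textbf{391} (2013), 152--192.

\bibitem{LeV} V. Lebed and L. Vendramin, \emph{Homology of left non-degenerate set-theoretic
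solutions to the Yang--Baxter equation}, Adv. Math. \textbf{304} (2017), 1219--1261;
arXiv:1509.07067.

\bibitem{PQR} D. Pask, J. Quigg and I. Raeburn, \emph{Fundamental groupoids of $k$-graphs}, New
York J. Math. \textbf{10} (2004), 195--207.

\bibitem{RS} G. Robertson and T. Steger, \emph{Affine buildings, tiling systems and higher rank
Cuntz--Krieger algebras}, J. Reine Angew. Math. \textbf{513} (1999), 115--144.

\end{thebibliography}

\end{document}
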